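\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{A short proof of the global structure and regularity theorems for the Eikonal equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang and Wen proved that the set of singularity points of the solution of $u_t+|\nabla u|=0$ has at most countably many path connected components for $C^2$ initial data, and at most countably many connected or ``almost connected'' components for $C^1$ initial data. We derive both results from one elementary construction, the maximization of a strictly concave function. It gives path connected components already for $C^1$ data, and also for the set of nondifferentiable points alone. A short proof of their $C^k$ regularity theorem is included.
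\end{abstract}

\section{Introduction}

Let $g\in C^1(\R^n)$. We study the Cauchy problem
\begin{equation}
\left\{\begin{array}{rl}
u_t+|\nabla u|=0&\quad\mbox{in }\R^n\times(0,\infty),\\
u=g&\quad\mbox{on }\R^n\times\{0\},
\end{array}\right.
\end{equation}
through the Hopf--Lax formula for its viscosity solution (see \cite{CS}):
\begin{equation}\label{HL}
u(x,t)=\min_{|y-x|\le t}g(y)=\min_{|e|\le1}g(x-te).
\end{equation}
Let $\Sigma$ be the set of points with $t>0$ where $u$ is not differentiable. Let $T_1$ be the set of points with a unique minimizer $y$ at which the characteristic from $y$, with $Dg(y)\ne0$, ceases to be minimizing (Definition \ref{def}). The points of $\Sigma\cup T_1$ are called singularity points.

The main result of Li, Wang and Wen \cite{LWW} describes the global structure of these sets. In the numbering of the arXiv text, it has three parts.
\begin{itemize}
\item[(a)] For $g\in C^1$, the set $\Sigma\cup T_1$ has at most countably many connected or almost connected components (Theorem 3.36).
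\item[(b)] The same holds for $\Sigma$ (Theorem 3.39).
\item[(c)] For $g\in C^2$, the set $\Sigma\cup T_1$ has at most countably many path connected components (Theorem 4.9).
\end{itemize}
A set is almost connected if it cannot be split into two nonempty parts at positive distance. In each case the components are made up of explicit pieces $T(F_i)$, or $\Sigma\cap T(F_i)$, which are recalled in section 3.

We prove that for $g\in C^1$ any two points of $T(F_i)$ are joined in $T(F_i)$ by a path which lies in $\Sigma$, except possibly for its ends (Theorem \ref{main}). This one statement contains (a), (b) and (c). It also removes the alternative ``almost connected'' from (a) and (b), and the $C^2$ assumption from (c). We then reprove the $C^k$ regularity theorem \cite[Theorem 5.10]{LWW} (Theorem \ref{reg}). The proofs use only calculus and compactness. No result of \cite{LWW} is assumed.

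Section 2 explains the method and its sources. Section 3 proves the structure theorem, and section 4 treats regularity.

\section{Main ideas and previous works}

\subsection{Main ideas}

The proof in \cite{LWW} follows the termination points of the characteristic from $y$ as $y$ moves. These points are not continuous in $y$. For (a) and (b), that proof therefore needs the upper and lower limits of two termination times near a level surface of $g$, together with semiconcave calculus and Brouwer's theorem. Part (c) needs a second analysis, by principal curvatures, and a case by case modification of paths. We replace all this by three observations.

1. The squared distance $h$ to the sublevel set of $g$ through $y$ makes $h(x)-|x-y|^2$ concave. After a small quadratic penalty is subtracted, the maximum point is unique and depends continuously on $(y,h)$.

2. Center the penalty on the characteristic, beyond the termination point. The first order condition then forces two minimizers in (\ref{HL}), one of them close to $y$, so we obtain a point of $\Sigma$. As the penalty is removed, this point tends to the termination point.

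3. The function $h$ may jump when the level changes. It is monotone in the level, so the jumps can be filled by linear interpolation.

\subsection{Previous works}

For smooth strictly convex Hamiltonians, the path connected components of the singular set were described by Zhao, Tang and Wang \cite{ZTW}. Hamiltonians proportional to $|P|^\gamma$, $1<\gamma<2$, are treated in \cite{LWW2}. For the Eikonal equation, the termination times, the sets $E_i$ and $F_i$, and the statements of Lemmas \ref{diff} and \ref{term} come from \cite{LWW}. Our proof of Lemma \ref{diff} is Danskin's argument \cite{D}.

The tool in observation 1 is well known. The concavity goes back to Asplund \cite{As}. Frerking and Westphal \cite{FW} and Vesel\'y \cite{V} used the associated monotone operator to connect by paths the points where the projection onto a fixed closed set is multivalued. Albano and Cannarsa \cite{AC} constructed singular arcs of semiconcave functions by quadratic penalization. The selection of a nearest maximum point by a vanishing penalty is the usual Tikhonov argument.

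Closest in method is the work of Cannarsa, Cheng and Fathi \cite{CCF}. They use maximizers as homotopies to prove that the singular set is locally contractible, both for Tonelli Hamiltonians and for the distance to a fixed closed set. See also \cite{Lie} for distance functions and \cite{CCHW} for recent results in the Tonelli case. These theorems do not cover $H(P)=|P|$. What is added here is the treatment of a closed set which varies discontinuously, and the choice of a penalty which keeps one minimizer away from the critical points of $g$.

\section{$C^1$ initial data: global structure}

\subsection{Preliminary}

We write $B_t(x)=\{y:|y-x|<t\}$ and $\overline B_t(x)=\{y:|y-x|\le t\}$. For $t\ge0$, let $L(x,t)$ be the set of minimizers of $g$ on $\overline B_t(x)$. By (\ref{HL}), $u$ is continuous, so $L$ has closed graph. On $\Omega=\{Dg\ne0\}$ put
$$\nu(y)=\frac{Dg(y)}{|Dg(y)|},\qquad X(y,t)=y+t\nu(y),\qquad f(y,t)=(X(y,t),t).$$
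A minimizer $y\in L(x,t)$ satisfies $Dg(y)\cdot(z-y)\ge0$ for all $z\in\overline B_t(x)$. Hence
\begin{equation}\label{char}
y\in L(x,t)\cap\Omega\quad\Longrightarrow\quad x=X(y,t).
\end{equation}

\begin{definition}\label{def}
The first and second termination times of $y\in\Omega$ are
$$\overline t_s(y)=\sup\{t\ge0:L(f(y,t))=\{y\}\},\quad t_s(y)=\inf\{t\ge0:y\notin L(f(y,t))\}.$$
Let $M=\{\overline t_s<\infty\}$ and $E=\{t_s<\infty\}$. For $y\in M$ and $F\subset M$, let
$$T(y)=\{f(y,t):\overline t_s(y)\le t\le t_s(y),\ t<\infty\},\qquad T(F)=\bigcup_{y\in F}T(y).$$
The set $T_1$ consists of the points of $T(M)$ with a unique minimizer.
\end{definition}

A point $z$ lies in $B_t(X(y,t))$ exactly when $|z-y|^2<2t\,\nu(y)\cdot(z-y)$. This is an open condition on $t$, and $\overline B_t(X(y,t))\setminus\{y\}\subset B_{t'}(X(y,t'))$ for $t<t'$. Therefore
\begin{equation}\label{times}
\begin{aligned}
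t>\overline t_s(y)&\iff B_t(X(y,t))\mbox{ meets }\{g\le g(y)\},\\
t>t_s(y)&\iff B_t(X(y,t))\mbox{ meets }\{g<g(y)\}.
\end{aligned}
\end{equation}
In particular $\overline t_s\le t_s$. Also $y\in L(f(y,t))$ if and only if $t\le t_s(y)$, and $y$ is the only minimizer when $t<\overline t_s(y)$.

\subsection{Nondifferentiable points and termination points}

\begin{lemma}\label{diff}
A point $(x,t)$ is in $\Sigma$ if and only if $L(x,t)$ has at least two points and meets $\Omega$. At every other point with $t>0$,
$$Du(x,t)=G(y):=(Dg(y),-|Dg(y)|)\quad\mbox{for all }y\in L(x,t).$$
\end{lemma}

\begin{proof}
Let $t>0$ and $\phi_e(x,t)=g(x-te)$ for $|e|\le1$. If $y=x-te\in L(x,t)$, then $\phi_e$ touches $u$ from above at $(x,t)$, and $D\phi_e(x,t)=G(y)$ by (\ref{char}). So if $Du(x,t)$ exists, it equals $G(y)$ for every $y\in L(x,t)$.

Conversely, suppose $G\equiv G_0$ on $L(x,t)$. Let $e$ and $e'$ be optimal in (\ref{HL}) at $(x,t)$ and $(x',t')$. Then
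$$\phi_{e'}(x',t')-\phi_{e'}(x,t)\le u(x',t')-u(x,t)\le\phi_e(x',t')-\phi_e(x,t).$$
As $(x',t')\to(x,t)$, every limit point of $e'$ is optimal at $(x,t)$. By the mean value theorem, both bounds equal $G_0\cdot(x'-x,t'-t)+o(|x'-x|+|t'-t|)$. Hence $Du(x,t)=G_0$.

Finally, by (\ref{char}), a minimizer $y\in\Omega$ is determined by $G(y)$. So $G$ is constant on $L(x,t)$ exactly when this set is a singleton or misses $\Omega$.
\end{proof}

\begin{lemma}\label{term}
1) If $(x,t)\in\Sigma$ and $y\in L(x,t)\cap\Omega$, then $y\in M$ and $(x,t)\in T(y)$. Moreover $T(M)=\Sigma\cup T_1$.

2) If $\overline t_s(y)<t_s(y)$, then $T(y)\subset\Sigma$.
\end{lemma}

\begin{proof}
1) We have $(x,t)=f(y,t)$. Since $y$ is a minimizer but not the only one, $\overline t_s(y)\le t\le t_s(y)$. Lemma \ref{diff} now gives $\Sigma=T(M)\setminus T_1$.

2) For finite $t\in(\overline t_s(y),t_s(y)]$, (\ref{times}) gives a minimizer for $f(y,t)$ in the open ball. It is a critical point of $g$. Letting $t\downarrow\overline t_s(y)$ gives a critical minimizer at $t=\overline t_s(y)$ as well. These minimizers differ from $y$, so Lemma \ref{diff} applies.
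\end{proof}

\subsection{Paths of initial points}

By (\ref{times}), a point $y\in\Omega$ is in $M$ exactly when some $z$ satisfies
\begin{equation}\label{half}
\nu(y)\cdot(z-y)>0,\qquad g(z)\le g(y).
\end{equation}
It is in $E$ exactly when the second inequality can be made strict. So $E$ is open and has at most countably many components $E_i$. Put
$$F_i=\{y\in M:X(y,s)\in E_i\mbox{ for all small }s>0\}\supset E_i.$$
The first paragraph of the next proof shows that these are the sets $F_i$ of \cite{LWW}. We call a segment $[y,y']$ \emph{rising} if $y\in M$, $(y,y']\subset E$, and $Dg\cdot(y'-y)>0$ on $[y,y']$.

\begin{lemma}\label{polygon}
We have $M=\bigcup F_i$. Any $y_0,y_1\in F_i$ are joined by a polygonal line $\gamma$ made of rising segments, traversed in either direction, such that for some $\delta>0$ and all $y\in\gamma$,
\begin{equation}\label{delta}
\overline B_\delta(y)\subset\Omega,\qquad \overline B_\delta(y)\cap M\cap\{g=g(y)\}\subset F_i.
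\end{equation}
\end{lemma}

\begin{proof}
Let $y\in M$ and take $z$ as in (\ref{half}). The same $z$ shows that $V^+=V\cap\{g>g(y)\}$ lies in $E$ for a small open neighborhood $V\subset\Omega$ of $y$. By the implicit function theorem we may take $V^+$ connected, hence contained in one $E_i$. If $q\in V$ and $g(q)\ge g(y)$, then $X(q,s)\in V^+$ for small $s>0$. Thus
\begin{equation}\label{side}
y\in V\cap M\cap\{g\ge g(y)\}\subset F_i.
\end{equation}

For small $s>0$ the segment $[y,X(y,s)]$ is rising and ends in $E_i$. If $y\in E_i$, it stays rising when its initial point is moved slightly. So the classes of points joined by chains of rising segments in $E_i$ are open, and there is only one class. Adding a rising segment from each of $y_0,y_1$, we obtain $\gamma\subset E_i\cup\{y_0,y_1\}$.

If $y_j\notin E_i$, then $g\ge g(y_j)$ on $\gamma$ near $y_j$, and there (\ref{delta}) follows from (\ref{side}) for small $\delta$. The rest of $\gamma$ is a compact subset of the open set $E_i$.
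\end{proof}

For $c\in g(\Omega)$ put
$$h_c^-(x)=\dist(x,\{g<c\})^2,\qquad h_c^+(x)=\dist(x,\{g\le c\})^2.$$
We call a pair $(y,h)$ \emph{admissible} if
$$h=(1-\sigma)h^-_{g(y)}+\sigma h^+_{g(y)},$$
where either $y\in E$ and $0\le\sigma\le1$, or $y\in M$ and $\sigma=1$. Convergence of $h$ will mean locally uniform convergence. For $y\in M$ we write $\hat y=(y,h^+_{g(y)})$.

\begin{lemma}\label{lift}
If $[y,y']$ is rising, then $\hat y$ and $\hat y'$ are joined by a path of admissible pairs whose first components lie on $[y,y']$.
\end{lemma}

\begin{proof}
For $c<c'$ we have $h_c^-\ge h_c^+\ge h_{c'}^-$. Moreover
\begin{equation}\label{limits}
h^\pm_{c'}\to h_c^-\ \mbox{ as }c'\uparrow c,\qquad h^\pm_{c'}\to h_c^+\ \mbox{ as }c'\downarrow c.
\end{equation}
In the first case the sublevel sets increase to $\{g<c\}$. In the second, the nearest points to a given $x$ stay bounded and accumulate in $\{g\le c\}$. The convergence is locally uniform because distance functions are $1$-Lipschitz.

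Let $A$ consist of $\hat y$ and all admissible pairs $(z,h)$ with $z\in(y,y']$. The point $z$ is a continuous function of its level $g(z)$. Every sequence in $A$ has a subsequence whose levels are constant or strictly monotone, so $A$ is compact by (\ref{limits}). The function
$$\Theta(z,h)=g(z)-\int_{\R^n}h(x)e^{-|x|^2}dx$$
is continuous on $A$, since $0\le h(x)\le|x-z|^2$. It is injective by the ordering of the functions $h$. For $c=g(z)$ write $\theta(c)=\Theta(\hat z)$. Then $\theta$ is increasing and right continuous, and $\Theta$ maps the pairs of level $c>g(y)$ onto $[\theta(c-),\theta(c)]$. Hence $\Theta$ is a homeomorphism of $A$ onto the interval $[\Theta(\hat y),\Theta(\hat y')]$. Its inverse is the required path.
\end{proof}

\subsection{Construction of nondifferentiable points}

The next proposition carries paths of admissible pairs into $\Sigma$.

\begin{proposition}\label{key}
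Let $K$ be a compact set of admissible pairs, and let $\delta>0$ satisfy $\overline B_\delta(y)\subset\Omega$ for all $(y,h)\in K$. There are $\eps_0>0$ and a continuous map $Z:K\times(0,\eps_0]\to\Sigma$ such that:

1) $Z((y,h),\eps)$ has a minimizer $q\in\overline B_\delta(y)$ with $g(q)=g(y)$;

2) if $\hat y\in K$, then $Z(\hat y,\eps)\to f(y,\overline t_s(y))$ as $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Definition of $Z$.} For $a=(y,h)\in K$ put $c=g(y)$ and
$$\psi_a(x)=h(x)-|x-y|^2.$$
Each $h_c^\pm(x)-|x-y|^2$ is an infimum of affine functions, so $\psi_a$ is concave. Since $y$ is in the closure of $\{g<c\}$, we have $h\le h_c^-\le|\cdot-y|^2$. Thus $\psi_a\le0=\psi_a(y)$.

If $\psi_a(x)=0$, then $h_c^-(x)=|x-y|^2$, so $y\in L(x,|x-y|)$. By (\ref{char}) and (\ref{times}),
\begin{equation}\label{zero}
\{\psi_a=0\}=\{X(y,s):0\le s\le\tau(a)\},
\end{equation}
where $\tau(a)=t_s(y)$ if $\sigma=0$ and $\tau(a)=\overline t_s(y)$ if $\sigma>0$. Admissibility makes $\tau(a)$ finite. For $r>0$, the inequality $\tau(a)<r$ means $\psi_a(X(y,r))<0$, which is an open condition on $a$. So we can fix $r$ with $\tau<r$ on $K$.

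Let $w=X(y,r)$ and $0<\eps\le1$. The function
$$\Phi(x)=\psi_a(x)-\eps|x-w|^2$$
is strictly concave and tends to $-\infty$ at infinity. From now on $x=x(a,\eps)$ is its unique maximum point. The inequality $\Phi(x)\ge\Phi(y)=-\eps r^2$ gives
\begin{equation}\label{bound}
|x-w|\le r,\qquad -\eps r^2\le\psi_a(x)\le0.
\end{equation}
The maximum points are thus bounded, and a limit of maximum points is a maximum point of the limit function. By uniqueness, $x(a,\eps)$ is continuous. Define
$$t=\dist(x,\{g<c\}),\qquad Z(a,\eps)=(x,t),$$
and note that $t\le|x-y|\le2r$.

\emph{Step 2. The first order condition.} Put
$$p=y+\eps(w-x),\qquad N=\overline B_t(x)\cap\{g\le c\}.$$
We claim that
\begin{equation}\label{first}
\mbox{for every }v\in\R^n\mbox{ there is }q\in N\mbox{ with }(q-p)\cdot v\ge0.
\end{equation}
For $s>0$, let $q_s^-$ and $q_s^+$ be points nearest to $x+sv$ in $\overline{\{g<c\}}$ and in $\{g\le c\}$. Then
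$$h_c^\pm(x+sv)-h_c^\pm(x)\ge|x+sv-q_s^\pm|^2-|x-q_s^\pm|^2\ge2s(x-q_s^\pm)\cdot v.$$
Along a sequence $s\downarrow0$, the points $q_s^\pm$ converge to points $q^\pm$ nearest to $x$ in the same sets. Both lie in $N$. Divide $\Phi(x+sv)-\Phi(x)\le0$ by $2s$ and pass to the limit:
$$\big(p-(1-\sigma)q^--\sigma q^+\big)\cdot v\le0.$$
So one of $q^\pm$ satisfies (\ref{first}).

The choice $v=p-x$ gives $q\in N$ with
$$|q-p|^2\le|q-x|^2-|p-x|^2\le|y-x|^2-|p-x|^2\le2(x-y)\cdot(p-y)\le4\eps r^2.$$
Since $|p-y|\le\eps r$, this point satisfies
\begin{equation}\label{near}
|q-y|\le3r\sqrt\eps.
\end{equation}

\emph{Step 3. $Z$ takes values in $\Sigma$.} We first show that $g(p)>g(y)$ for all small $\eps$, uniformly on $K$. Otherwise there are $\eps_j\to0$ and $a_j\to a=(y,h)$ in $K$ with $g(p_j)\le g(y_j)$, and we may assume $x_j\to x_*$. By (\ref{bound}) and (\ref{zero}), $x_*=X(y,s)$ with $s<r$. The mean value theorem gives
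$$\frac{g(p_j)-g(y_j)}{\eps_j}\longrightarrow Dg(y)\cdot(w-x_*)=(r-s)|Dg(y)|>0,$$
a contradiction.

Fix $\eps_0\le1$ so small that $3r\sqrt{\eps_0}\le\delta$ and $g(p)>c$ for $\eps\le\eps_0$. Then $p\notin N$. If $N$ were the singleton $\{q\}$, then (\ref{first}) with $v=p-q$ would give $p=q$. So $N$ has at least two points, and $t>0$. By the definition of $t$, we have $g\ge c$ on $B_t(x)$, hence on $\overline B_t(x)$. Thus $u(x,t)=c$ and $N=L(x,t)$. The point $q$ in (\ref{near}) satisfies 1) and lies in $\Omega$. By Lemma \ref{diff}, $(x,t)\in\Sigma$.

\emph{Step 4. Continuity of $t$.} Let $(a_j,\eps_j)\to(a,\eps)$ in $K\times(0,\eps_0]$, and let $t'$ be a limit point of the bounded sequence $t_j$. Passing to the limit in 1) gives $q'\in L(x,t')\cap\overline B_\delta(y)$ with $g(q')=c$. So $\overline B_{t'}(x)$ misses $\{g<c\}$. It meets the closure of this set at $q'$, because $Dg(q')\ne0$. Hence $t'=t$.

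\emph{Step 5. The limit $\eps\to0$.} Let $a=\hat y$ and $\bar x=X(y,\overline t_s(y))$. Then $\bar x$ is the unique point of the segment (\ref{zero}) nearest to $w$. The inequality $\Phi(x)\ge\Phi(\bar x)$ gives $|x-w|\le|\bar x-w|$. By (\ref{bound}), every limit point of $x$ lies on that segment. Hence $x\to\bar x$. By (\ref{char}) and (\ref{near}), $t=|x-q|\to|\bar x-y|=\overline t_s(y)$.
\end{proof}

\subsection{Path connected components of $\Sigma\cup T_1$ and $\Sigma$}

\begin{theorem}\label{main}
Let $g\in C^1(\R^n)$. Any two points of $T(F_i)$, distinct or not, are the ends of a path $\zeta:[0,1]\to T(F_i)$ with $\zeta((0,1))\subset\Sigma$.

Consequently, every set $S$ with $\Sigma\subset S\subset\Sigma\cup T_1$ has at most countably many path connected components and at most countably many connected components. Each of them is a union of some of the path connected sets $S\cap T(F_i)$.
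\end{theorem}

\begin{proof}
Let the two points lie in $T(y_0)$ and $T(y_1)$, with $y_0,y_1\in F_i$. By Lemma \ref{term}, each $T(y_j)$ is a single point, or else a segment or half line contained in $\Sigma$. So it suffices to join the first termination points $f(y_j,\overline t_s(y_j))$.

Take $\gamma$ and $\delta$ from Lemma \ref{polygon}. Applying Lemma \ref{lift} to each side of $\gamma$ gives a path $a(s)$ of admissible pairs from $\hat y_0$ to $\hat y_1$. Apply Proposition \ref{key} to its image $K$, and follow in turn
$$Z(\hat y_0,\eps),\ \ 0<\eps\le\eps_0;\qquad Z(a(s),\eps_0),\ \ 0\le s\le1;\qquad Z(\hat y_1,\eps),\ \ \eps_0\ge\eps>0.$$
This curve lies in $\Sigma$. By 2) of the proposition, it extends continuously to the two first termination points. By 1) and Lemma \ref{term}, each of its points lies in $T(q)$ for some $q\in M$ with $|q-y|\le\delta$ and $g(q)=g(y)$, where $y\in\gamma$. By (\ref{delta}), $q\in F_i$. This proves the first assertion.

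It follows that each $S\cap T(F_i)$ is path connected. These countably many sets cover $S$, because $\Sigma\cup T_1=T(M)=\bigcup T(F_i)$.
\end{proof}

The choices $S=\Sigma\cup T_1$ and $S=\Sigma$ give (a), (b) and (c). For $C^1$ data, $T_1$ may contain points with $t=0$; the theorem holds whether these are kept or discarded.

The theorem also shows that $T_1\subset\overline\Sigma$. Let $S_j$ be the connected components of $\Sigma\cup T_1$. If $\overline{\bigcup S_j}=\bigcup\overline{S_j}$, then $\overline\Sigma$ is a countable union of connected sets, and so has at most countably many components (compare \cite[Theorem 3.42]{LWW}).

\section{$C^k$ initial data: regularity}

For $g\in C^1$, Lemma \ref{diff} and the closed graph of $L$ show that $Du$ is continuous on $(\R^n\times(0,\infty))\setminus\Sigma$. For higher regularity one removes, as in \cite{LWW}, the minimizing characteristics of unit speed issuing from critical points of $g$. Their union is
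$$P^0=\{(x,t):\mbox{some }y\in L(x,t)\mbox{ has }Dg(y)=0\mbox{ and }|x-y|=t\}.$$
The second case below is the classical argument that no focal point comes before a cut point.

\begin{theorem}\label{reg}
Let $g\in C^k(\R^n)$, $k\ge2$. Then $u$ is $C^k$ in a neighborhood of every point $(x,t)\notin\Sigma\cup T_1\cup P^0$ with $t>0$.
\end{theorem}

\begin{proof}
\emph{Case 1: $L(x,t)$ misses $\Omega$.} Since $(x,t)\notin P^0$, we have $g>u(x,t)$ on the sphere $\partial B_t(x)$, and so on a neighborhood of it. Hence $u$ is constant near $(x,t)$.

\emph{Case 2: there is $y\in L(x,t)\cap\Omega$.} Since $(x,t)=f(y,t)\notin T(M)$, we have $t<\overline t_s(y)$ and $L(x,t)=\{y\}$. We claim that $X_y=I+tD\nu(y)$ is invertible. Here
$$D\nu=\frac{(I-\nu\otimes\nu)D^2g}{|Dg|}.$$
Suppose a unit vector $\xi$ satisfies $\xi=-tD\nu(y)\xi$. Then $\xi\perp\nu(y)$ and $\xi\cdot D^2g(y)\xi=-|Dg(y)|/t$. Fix $r\in(t,\overline t_s(y))$. The circle
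$$\alpha\mapsto y+r\sin\alpha\,\xi+r(1-\cos\alpha)\nu(y)$$
lies in $\overline B_r(X(y,r))$, so $g$ attains its minimum along it at $\alpha=0$. The second derivative there gives
$$0\le r^2\,\xi\cdot D^2g(y)\xi+r|Dg(y)|=r|Dg(y)|\Big(1-\frac rt\Big)<0,$$
which proves the claim.

Thus $f$ is a $C^{k-1}$ diffeomorphism near $(y,t)$. Write its inverse as $(x',t')\mapsto(Y(x',t'),t')$. For $(x',t')$ near $(x,t)$, every minimizer is near $y$, and so equals $Y(x',t')$ by (\ref{char}). Lemma \ref{diff} gives $Du=G\circ Y$ near $(x,t)$. Since $G$ is $C^{k-1}$ on $\Omega$, the function $u$ is $C^k$ near $(x,t)$.
\end{proof}

\end{document}
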